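\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\A}{\mathcal A}
\newcommand{\Err}{\mathcal E}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Optimal Lower Bounds for Stable Estimation]{Optimal Lower Bounds for Stable and Low-Degree Estimation\\ from MMSE Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

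\begin{abstract}
Yu and Zadik recently proved that stable algorithms fail on any estimation problem whose minimum mean-squared error (MMSE) jumps under noise. We find the optimal form of their theorem. For every value of the MMSE, the noisy MMSE and the stability parameter, we determine the least error that a stable algorithm can have. We also prove a converse: once the noise is made lazy, an MMSE jump is necessary as well as sufficient for stable algorithms to be suboptimal.

For polynomial estimators we remove the stability hypothesis. In Gaussian additive and Bernoulli models with an arbitrary prior, the noisy MMSE alone gives a lower bound on the low-degree MMSE. In the Gaussian case this bound is optimal at every degree.

Finally, we revisit the three separations of Yu and Zadik. In each we compute the exact asymptotic error of stable algorithms and locate the degree at which polynomials begin to succeed. That degree is exactly $L$ for a planted path of length $L$, is $\Theta(n^2/\log(2m/n))$ for $m$ random linear equations in $n$ bits, and is $\binom Nk^{2+o(1)}$ for Gaussian subset sum. The previous lower bound for subset sum was below $k^{1/4}$.
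\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the evidence for average-case hardness consists of lower bounds against restricted algorithms. In random optimization the standard class is that of stable algorithms, whose output moves little when the input is perturbed, and the standard obstruction is the overlap gap property \cite{GJW24}. This obstruction can be present in easy problems, as Li and Schramm showed for shortest paths \cite{LS25}.

In estimation, most of the effort has gone into low-degree polynomials. The main techniques are the cumulant bound of Schramm and Wein \cite{SW22}, the dual certificates of Sohn and Wein \cite{SW25}, and almost orthonormal bases \cite{CGGV25}. They give very strong results for particular models, such as the spiked Wigner model \cite{FJSW26}, and for priors satisfying cumulant conditions \cite{TWZ26}. The statistical price of a different notion of stability, under changes to the training sample, is studied in \cite{CLB26}.

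The closest work to this one is by Yu and Zadik \cite{YZ26}. They found an obstruction to stable algorithms that applies to every estimation problem, namely a jump of the MMSE when noise is added. They used it to separate stable and low-degree estimators from polynomial time in three models. Their inequality is informative only for very stable algorithms, and it comes without a converse. To apply it to polynomials, one must first prove that polynomials are stable under the planted law, which they do model by model. This paper addresses all three points.

\subsection{Contributions}\label{sec:contr}

Let $x$ be a random signal and $y$ an observation. A noise operator $T_\rho$ produces $y'=T_\rho(y)$ from $y$ and independent randomness. For random vectors we write $\langle U,V\rangle=\E[U\cdot V]$ and $\|U\|^2=\E|U|^2$, where $|\cdot|$ is the Euclidean norm. We assume $0<\|x\|<\infty$.

Let $\MMSE$, $\MMSE_\rho$ and $\MMSE^{\le D}$ be the least values of $\|W-x\|^2$ over, respectively, functions $W$ of $y$, functions of $y'$, and real polynomials in $y$ of degree at most $D$. Dividing them by $\|x\|^2$ gives $\Err_0$, $\Err_\rho$ and $\Err^{\le D}$. For an algorithm $\A$ put $\Err(\A)=\|\A(y)-x\|^2/\|x\|^2$.

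\begin{definition}[Stable and weakly stable algorithms]
As in \cite{YZ26}, $\A$ is \emph{$(\rho,\eta)$-stable} if $\|\A(y)-\A(y')\|^2\le\eta\|\A(y)\|^2$. We call $\A$ \emph{weakly $(\rho,\eta)$-stable} if $\|\A(y)-\mathcal B(y')\|^2\le\eta\|\A(y)\|^2$ for some function $\mathcal B$.
\end{definition}

The main theorem of \cite{YZ26} states that $(\rho,\eta)$-stable algorithms satisfy
\begin{equation}\label{eq:YZ}
\Err(\A)\ge\Err_\rho-2\sqrt{2(7+4\eta)\eta}.
\end{equation}
This is vacuous for $\eta\ge1/56$, and it detects a jump of size $\alpha$ only when $\eta=O(\alpha^2)$.

\medskip\noindent\textbf{The optimal tradeoff and a converse.}
Theorem \ref{thm:main} replaces \eqref{eq:YZ} by the best possible bound in terms of $\Err_0$, $\Err_\rho$ and $\eta$. Two special cases are as follows.

\begin{theorem}[Informal]
A jump $\Err_\rho-\Err_0\ge\alpha$ forces excess error at least $(\sqrt\alpha-\sqrt\eta)^2$ for every $\eta\le\alpha$. A jump from $0$ to $1$ forces error at least $1-\eta$, and this value is attained.
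\end{theorem}

Theorem \ref{thm:converse} then characterizes the problems on which stable algorithms are optimal.

\medskip\noindent\textbf{Polynomials without a stability hypothesis.}
Yu and Zadik point out that it is unclear whether low-degree polynomials are stable in planted models. They need not be. Theorem \ref{thm:poly} shows, however, that they are weakly stable in Gaussian additive and Bernoulli models, whatever the prior. It also gives a lower bound on $\Err^{\le D}$ in terms of $\Err_\rho$, which is optimal in the Gaussian case.

\medskip\noindent\textbf{Applications and separations.}
In all three models of \cite{YZ26}, the bound of Theorem \ref{thm:main} is asymptotically attained for every fixed $\eta$. Further arguments, specific to each model, locate the degree thresholds. In the table, $D_*=n^2/\log_2(2m/n)$ and $M=\binom Nk$.

\begin{center}\small
\begin{tabular}{l|c|c|c}
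Model & Degree excluded in \cite{YZ26} & Trivial error up to & Vanishing error from\\\hline
Planted Shortest Path & $o(L)$ & $L-1$ & $L$\\
Random Linear Code & $O(m/(m-n))$ & $D_*/100$ & $100D_*$\\
Gaussian Subset Sum & $o(\min\{k^{1/4},(N/k)^{1/5}\})$ & $M^2/N^7$ & $M^2N^2$
\end{tabular}
\end{center}

We do not determine the leading constant in the second row or the power of $N$ in the third.

\section{Main Results: the exact price of an MMSE discontinuity}

For $0\le a\le b\le1$ and $\eta\in[0,1]$, define
\[
\Phi(a,b,\eta)=a+\Big(\sqrt{(1-\eta)(b-a)}-\sqrt{\eta(1-b)}\Big)_+^2 .
\]

\begin{theorem}\label{thm:main}
For every estimation problem, every noise operator and every $\eta\in[0,1]$, each weakly $(\rho,\eta)$-stable algorithm satisfies
\[
\Err(\A)\ge\Phi(\Err_0,\Err_\rho,\eta).
\]
For all $0\le a\le b\le1$ there are a problem and a noise operator with $\Err_0=a$ and $\Err_\rho=b$ such that, for every $\eta$, some $(\rho,\eta)$-stable algorithm attains equality.
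\end{theorem}

\begin{corollary}\label{cor:main}
Every weakly $(\rho,\eta)$-stable algorithm has $\Err(\A)\ge\Err_\rho-\sqrt\eta$. If $\Err_\rho-\Err_0\ge\alpha$, it also has $\Err(\A)\ge\Err_0+(\sqrt\alpha-\sqrt\eta)_+^2$.
\end{corollary}

\begin{proof}
Write $\Err_\rho-\Err_0=\sin^2\theta$ and $\eta=\sin^2\phi$ with $\theta,\phi\in[0,\pi/2]$. If $\theta\le\phi$, both claims follow from $\Err(\A)\ge\Err_0$. Otherwise, since $1-\Err_\rho\le\cos^2\theta$, the theorem gives $\Err(\A)-\Err_0\ge\sin^2(\theta-\phi)$. Now use $\sin^2\theta-\sin^2(\theta-\phi)=\sin\phi\,\sin(2\theta-\phi)\le\sin\phi$ and $\sin(\theta-\phi)\ge\sin\theta-\sin\phi$.
\end{proof}

In particular, excess error $\alpha/2$ is forced once $\eta\le\alpha/12$. The condition in \cite[Corollary 2.2]{YZ26} is $\eta\le\alpha^2/400$.

For the converse, let the \emph{lazy} observation equal $y$ or $y'$ according to a hidden fair coin, and let $\widetilde\Err_\rho$ be its normalized MMSE. Revealing the coin shows that $\widetilde\Err_\rho-\Err_0\ge(\Err_\rho-\Err_0)/2$.

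\begin{theorem}[Converse]\label{thm:converse}
For any sequence of problems and noise operators, there are $(\rho,o(1))$-stable algorithms with $\Err(\A)=\Err_0+o(1)$ if and only if $\widetilde\Err_\rho-\Err_0\to0$.
\end{theorem}

\begin{remark}
Laziness is needed. Fix $r=\sqrt{1-\rho^2}\in(0,1)$ and let $y'=ry+\rho Z'$ with $Z'$ standard normal. Let $x$ be a uniform sign, with $y\sim N(K,1)$ if $x=1$ and $y\sim N(rK,1)$ if $x=-1$. Then $\Err_0,\Err_\rho\to0$ as $K\to\infty$. But $y'$ given $x=1$ has the law of $y$ given $x=-1$, so $\widetilde\Err_\rho\ge1/2$.
\end{remark}

We turn to polynomials.

\begin{definition}\label{def:models}
Let $X\in\R^N$ have finite moments and an arbitrary joint law with $x$, and let $\rho\in[0,1)$.
\begin{enumerate}
\item In a \emph{Gaussian additive model}, $y=X+Z$ and $y'=\sqrt{1-\rho^2}\,y+\rho Z'$, where $Z,Z'$ are standard Gaussian vectors, independent of each other and of $(x,X)$. Put $\kappa=1/(1-\rho^2)$.
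\item In a \emph{Bernoulli model}, $X\in[0,1]^N$ and the bits $y_i\sim\mathrm{Bern}(X_i)$ are independent given $(x,X)$. The noise resamples each bit from $\mathrm{Bern}(q)$, independently with probability $\rho$. With $X_i'=(1-\rho)X_i+\rho q$, let $\kappa\ge1$ be any number such that $X_i'(1-X_i')\le\kappa(1-\rho)^2X_i(1-X_i)$ almost surely for all $i$.
\end{enumerate}
\end{definition}

For example, plant an arbitrary random subgraph in $G(n,q_0)$ and let the noise add edges, so that $q=1$. Then $\kappa=1+\rho/((1-\rho)q_0)$ is admissible.

\begin{theorem}[Hardness for polynomials, for all priors]\label{thm:poly}
In the models of Definition \ref{def:models}, every polynomial of degree at most $D$ is weakly $(\rho,1-\kappa^{-D})$-stable. Moreover,
\begin{equation}\label{eq:poly}
\Err^{\le D}\ge\frac{\Err_\rho}{\Err_\rho+\kappa^D(1-\Err_\rho)}.
\end{equation}
For all $D\ge1$ and $\rho,t\in(0,1)$, there is a sequence of Gaussian additive models with $\Err_\rho\to t$ along which the two sides of \eqref{eq:poly} have the same limit.
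\end{theorem}

\begin{remark}
For $y=\sqrt\lambda X+Z$, the noise lowers the signal-to-noise ratio from $\lambda$ to $\lambda/\kappa$. So polynomials of degree $o(1/w)$ at $(1+w)\lambda$ do asymptotically no better than the posterior mean at $\lambda$. They miss any MMSE jump of relative width $w$. Weak stability cannot be replaced by stability in the theorem: take $X=K$ constant, $f(y)=y-K$ and $K\to\infty$.
\end{remark}

\section{Applications}

The three models and their noise operators are those of \cite{YZ26}. Write $\MMSE^{\rho,\eta}$ for the infimum of $\|\A(y)-x\|^2$ over $(\rho,\eta)$-stable algorithms. In this section $\eta\in(0,1]$ is fixed.

\subsection{The Planted Shortest Path Model}

\begin{definition}
Fix $c>0$ and $C\in(0,1)$. Let $q=c\log n/n$ and $L=(C+o(1))\log n/\log\log n$. The signal is the edge indicator of a uniform path $H$ of length $L$ from vertex $1$ to vertex $2$ in $K_n$. One observes the union $G$ of $H$ and an independent $G(n,q)$. The noise resamples each pair from $\mathrm{Bern}(q)$, independently with probability $\rho$.
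\end{definition}

A shortest path computation recovers $H$ with high probability.

\begin{theorem}\label{thm:PSP}
\begin{enumerate}
\item[(a)] If $\rho L\to\infty$, then $\MMSE^{\rho,\eta}=(1-\eta+o(1))L$.
\item[(b)] We have $\MMSE^{\le L-1}\ge L-O(1/\log n)$ and $\MMSE^{\le L}\le n^{C-1+o(1)}$.
\end{enumerate}
\end{theorem}

Thus the error drops from trivial to zero in a single degree. That degree $L$ suffices for recovery with high probability was noted in \cite{YZ26}.

\subsection{Random Linear Code}

\begin{definition}
Let $A\in\F^{m\times n}$ and $x\in\F^n$ be independent and uniform. One observes $A$ and $y=Ax$, and estimates $x$ as a vector in $\{0,1\}^n\subset\R^n$. The noise resamples each bit of $y$ uniformly, independently with probability $\rho$.
\end{definition}

Gaussian elimination succeeds when $m-n\to\infty$. The trivial error is $n/4$.

\begin{theorem}\label{thm:RLC}
Suppose $m-n\to\infty$ and $m\le2^n$, and let $D_*=n^2/\log_2(2m/n)$.
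\begin{enumerate}
\item[(a)] If $(1+(1-\rho)^2)^m=o(2^n)$, then $\MMSE^{\rho,\eta}=\frac n4\big(\sqrt{1-\eta}-\sqrt\eta\big)_+^2+o(n)$.
\item[(b)] If $D\le D_*/100$, then $\MMSE^{\le D}\ge(1-e^{-\Omega(n)})n/4$. If $D\ge100D_*$, then $\MMSE^{\le D}=o(n)$.
\end{enumerate}
\end{theorem}

The condition in (a) holds whenever $\rho\ge2(m-n)/m$.

\subsection{Gaussian Subset Sum}

\begin{definition}
Let $X\sim N(0,I_N)$, and let $S$ be an independent uniform $k$-subset of $[N]$. One observes $X$ and $Y=X_S:=\sum_{i\in S}X_i$, and estimates $x=\one_S$. The noise replaces $Y$ by $\sqrt{1-\rho^2}\,Y+\rho Z$ with $Z\sim N(0,1)$.
\end{definition}

Lattice basis reduction recovers $S$ in polynomial time \cite{Fri86,GZ18}. The trivial error is $(1-k/N)k$.

\begin{theorem}\label{thm:GSS}
Suppose $k\to\infty$ and $k\le N/2$, and let $M=\binom Nk$.
\begin{enumerate}
\item[(a)] If $\rho\ge N/M$, then $\MMSE^{\rho,\eta}=\big(\Phi(0,1-k/N,\eta)+o(1)\big)k$. For $k=o(N)$ this is $(1-\eta+o(1))k$.
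\item[(b)] If $D\le M^2/N^7$, then $\MMSE^{\le D}=(1-k/N-o(1))k$. If $D\ge M^2N^2$, then $\MMSE^{\le D}=o(k)$.
\end{enumerate}
\end{theorem}

Here $N=M^{o(1)}$, so the threshold degree is $M^{2+o(1)}$.

\section{Preliminaries for the Proofs}

Let $\mu=\E[x\mid y]$. If $W$ is a function of $y$ and independent randomness, then
\begin{equation}\label{eq:pyth}
\|W-x\|^2=\MMSE+\|W-\mu\|^2 .
\end{equation}
Completing the square shows that, for any target $\xi$,
\begin{equation}\label{eq:corr}
\langle W,\xi\rangle\le c\|W\|\quad\Longrightarrow\quad\|W-\xi\|^2\ge\|\xi\|^2-c^2 .
\end{equation}
We use three classical facts. Below, $h_\alpha$ are the orthonormal Hermite polynomials.

\begin{fact}[Mehler]\label{fact:mehler}
If $Z,Z'$ are independent standard Gaussian vectors and $\widetilde Z=rZ+\sqrt{1-r^2}Z'$, then $\E[h_\alpha(\widetilde Z)\mid Z]=r^{|\alpha|}h_\alpha(Z)$.
\end{fact}

\begin{fact}[van Trees, see \cite{GL95}]\label{fact:vt}
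Let $x\sim N(0,1)$, and let the data have a positive density that is smooth in $x$, with Fisher information $J(x)$. Then every estimator of $x$ has mean-squared error at least $1/(1+\E J(x))$.
\end{fact}

\begin{fact}[Laguerre]\label{fact:lag}
For $\alpha>-1$, the Laguerre polynomials $L_j^{(\alpha)}$ are orthogonal for $u^\alpha e^{-u}\,du$ on $(0,\infty)$, with squared norms $\Gamma(j+\alpha+1)/j!$. For $\gamma>0$,
\[
\int_0^\infty u^{\gamma-1}e^{-u}L_j^{(\alpha)}(u)\,du=\Gamma(\gamma)\frac{(\alpha+1-\gamma)_j}{j!},\qquad\text{where }(s)_j=s(s+1)\cdots(s+j-1).
\]
\end{fact}

\section{Proofs of the key results}

Throughout this section we rescale so that $\|x\|=1$.

\subsection{The optimal tradeoff: Proof of Theorem \ref{thm:main}}

We may assume that $W=\A(y)$ is square integrable. Let $\Pi$ denote conditional expectation given $y'$, and set
\[
\Lambda(V)=\sqrt{1-\eta}\,\|V-\Pi V\|-\sqrt\eta\,\|\Pi V\|.
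\]
The triangle inequality, Cauchy--Schwarz and the identity $\|V\|^2=\|V-\Pi V\|^2+\|\Pi V\|^2$ show that $\Lambda$ is $1$-Lipschitz. Since $\Pi W$ is the function of $y'$ closest to $W$, weak stability gives $\|W-\Pi W\|^2\le\eta\|W\|^2$. This says $\Lambda(W)\le0$, and hence $\|W-\mu\|\ge\Lambda(\mu)$.

The noise is independent of $(x,y)$, so $\Pi\mu=\E[x\mid y']$. Thus $\|\Pi\mu\|^2=1-\Err_\rho$, and $\|\mu-\Pi\mu\|^2=\Err_\rho-\Err_0$ by \eqref{eq:pyth}. Using \eqref{eq:pyth} again,
\[
\Err(\A)\ge\Err_0+\Lambda(\mu)_+^2=\Phi(\Err_0,\Err_\rho,\eta).
\]

For equality, let $u,v,w$ be independent uniform signs, and take
\[
x=\big(\sqrt{1-b}\,u,\ \sqrt{b-a}\,v,\ \sqrt a\,w\big),\qquad y=(u,v),\qquad y'=(u,0).
\]
Then $\Err_0=a$ and $\Err_\rho=b$. If $b-a\le\eta(1-a)$, the estimator $(\sqrt{1-b}\,u,\sqrt{b-a}\,v,0)$ is $(\rho,\eta)$-stable and has error $a=\Phi(a,b,\eta)$. Otherwise let
\[
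\A(u,v)=t\big(\sqrt{1-\eta}\,u,\ \sqrt\eta\,v,\ 0\big),\qquad t=\sqrt{(1-\eta)(1-b)}+\sqrt{\eta(b-a)}.
\]
This estimator is $(\rho,\eta)$-stable, and its error is $1-t^2=\Phi(a,b,\eta)$. \qed

\medskip
The same construction works in the applications.

\begin{lemma}\label{lem:attain}
Consider a sequence of problems with $\E x\ne0$ in which $\|x-\E x\|^2/\|x\|^2$ and $\Err_\rho$ both tend to $b>0$. Suppose that a decoder $\hat x$ satisfies $\hat x(y)=x$ and $\hat x(y')=\E x$ with probability $1-o(1)$, and that $|x|,|\hat x|\le2\|x\|$ always. Then $\MMSE^{\rho,\eta}/\|x\|^2\to\Phi(0,b,\eta)$ for every fixed $\eta\in(0,1]$.
\end{lemma}

\begin{proof}
We have $\Err_0\to0$, so Theorem \ref{thm:main} gives the lower bound. Put $u=\E x/|\E x|$ and $v=(\hat x-\E x)/\|x-\E x\|$. Up to errors of norm $o(1)$, the pair $u,v(y)$ is orthonormal, $v(y')=0$, and $x=\sqrt{1-b}\,u+\sqrt b\,v(y)$. For $0<\eta'<\min\{\eta,b\}$ let
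\[
\A=t\big(\sqrt{1-\eta'}\,u+\sqrt{\eta'}\,v\big),\qquad t=\sqrt{(1-\eta')(1-b)}+\sqrt{\eta'b}.
\]
Then $\A$ is $(\rho,\eta'+o(1))$-stable and $\Err(\A)\to1-t^2=\Phi(0,b,\eta')$. Let $\eta'\uparrow\min\{\eta,b\}$.
\end{proof}

In each application, $\hat x$ returns the signal consistent with the data if there is exactly one, and $\E x$ otherwise. The bound $|x|,|\hat x|\le2\|x\|$ is then immediate.

\subsection{The converse: Proof of Theorem \ref{thm:converse}}

By \eqref{eq:pyth},
\[
\delta:=\widetilde\Err_\rho-\Err_0=\min_{\A}\ \tfrac12\|\A(y)-\mu\|^2+\tfrac12\|\A(y')-\mu\|^2 .
\]
Suppose $\A$ is $(\rho,o(1))$-stable and $\Err(\A)=\Err_0+o(1)$. Then $\|\A(y)-\mu\|=o(1)$ and $\|\A(y)\|\le1+o(1)$. So $\|\A(y')-\mu\|=o(1)$ as well, and $\delta\to0$.

Conversely, suppose $\delta\to0$ and let $\A$ attain the minimum. Then $\|\A(y)-\mu\|^2\le2\delta$ and $\|\A(y)-\A(y')\|^2\le4\delta$. If $\|\A(y)\|^2\ge\sqrt\delta$, then $\A$ is $(\rho,4\sqrt\delta)$-stable with excess error at most $2\delta$. If not, the zero estimator is $(\rho,0)$-stable with excess error $\|\mu\|^2\le2\sqrt\delta+4\delta$. \qed

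\subsection{Polynomials: Proof of Theorem \ref{thm:poly}}

We invert the noise on polynomials, a familiar device in unbiased estimation (see e.g.\ \cite{CL11}). The cost of doing so is computed conditionally on $(x,X)$, where the coordinates are independent. Variances of vectors are summed over coordinates.

\begin{lemma}\label{lem:invert}
For each polynomial $f$ of degree at most $D$ there is a polynomial $g$ with $\E[g(y')\mid x,X,y]=f(y)$ and
\[
\|g(y')-f(y)\|^2\le(\kappa^D-1)\,\E\Var(f(y)\mid x,X).
\]
\end{lemma}

\begin{proof}
Once the first property holds, the left side equals $\|g(y')\|^2-\|f(y)\|^2$.

In the Gaussian case let $r=\kappa^{-1/2}$. The map $g\mapsto\E g(r\,\cdot+\rho Z')$ sends each monomial of degree $j$ to $r^j$ times itself plus terms of lower degree. So $f$ has a preimage $g$ of degree at most $D$. Condition on $(x,X)$ and write $y'=rX+\widetilde Z$ with $\widetilde Z=rZ+\rho Z'$. If $f(y)=\sum_{|\alpha|\le D}c_\alpha h_\alpha(Z)$, then Fact \ref{fact:mehler} forces $g(y')=\sum_\alpha r^{-|\alpha|}c_\alpha h_\alpha(\widetilde Z)$. The conditional second moments differ by
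\[
\sum_\alpha(\kappa^{|\alpha|}-1)|c_\alpha|^2\le(\kappa^D-1)\sum_{\alpha\ne0}|c_\alpha|^2=(\kappa^D-1)\Var(f(y)\mid x,X).
\]

In the Bernoulli case take $f$ multilinear and put $g(y')=f\big((y'-\rho q\one)/(1-\rho)\big)$. The first property holds by multilinearity. Given $(x,X)$, expand $f(y)=\sum_{|I|\le D}c_I\prod_{i\in I}(y_i-X_i)$. Then $g(y')=\sum_Ic_I\prod_{i\in I}\frac{y_i'-X_i'}{1-\rho}$. Both expansions are conditionally orthogonal. The second moment of the term $I$ grows by a factor of at most $\kappa^{|I|}$, and we conclude as before.
\end{proof}

\noindent\textbf{Weak stability.} Write $f=f(y)$ and $g=g(y')$. The difference $g-f$ is orthogonal to all functions of $(x,y)$. With $c=\kappa^{-D}$,
\[
\|f-cg\|^2=(1-c)^2\|f\|^2+c^2\|g-f\|^2\le(1-c)\|f\|^2 .
\]

\noindent\textbf{The lower bound.} We may assume $\epsilon:=\Err^{\le D}<1$. Let $f$ be the orthogonal projection of $x$ onto polynomials of degree at most $D$, divided by $1-\epsilon$. Then $\langle f,x\rangle=1$ and $\|f-x\|^2=\epsilon/(1-\epsilon)$. Since $\E\Var(f\mid x,X)\le\|f-x\|^2$, the lemma gives
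\[
\langle g,x\rangle=1,\qquad\|g\|^2-1=\|g-x\|^2=\|g-f\|^2+\|f-x\|^2\le\frac{\kappa^D\epsilon}{1-\epsilon}.
\]
The estimator $g/\|g\|^2$ shows that $\Err_\rho\le1-\|g\|^{-2}$. Hence $\Err_\rho/(1-\Err_\rho)\le\kappa^D\epsilon/(1-\epsilon)$, which is \eqref{eq:poly}.

\medskip\noindent\textbf{Optimality.} Let $\varphi$ be the standard normal density. Let $\psi\ge0$ be a nonzero smooth function of compact support, scaled so that $w=\psi^{(D)}/\varphi$ satisfies $|w|\le1/2$. Integration by parts shows that the Hermite coefficients $\hat w_j$ vanish for $j<D$ and that $\hat w_D\ne0$.

Fix $a,\lambda>0$ and put $\delta=\sqrt{a/N}$. Let $x\sim N(0,1)$. Given $x$, let $U_1,\dots,U_N$ be independent with density $(1+\sin(\delta x)w)\varphi$, and set $X=\sqrt\lambda\,U$. By Fact \ref{fact:mehler}, given $x$ the variables $y_i/\sqrt{1+\lambda}$ are independent with density $(1+\sin(\delta x)w_\lambda)\varphi$, where
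\[
w_\lambda=\sum_{j\ge D}\hat w_j\Big(\frac\lambda{1+\lambda}\Big)^{j/2}h_j .
\]
This function is a conditional expectation of $w$, so $|w_\lambda|\le1/2$. Let $I(\lambda)=\int w_\lambda^2\varphi$ and $I_D(\lambda)=\hat w_D^2(\lambda/(1+\lambda))^D$.

The noise replaces $\lambda$ by $\lambda/\kappa$. So the Fisher information of $y'$ is
\[
a\cos^2(\delta x)\int\frac{w_{\lambda/\kappa}^2\,\varphi}{1+\sin(\delta x)w_{\lambda/\kappa}},
\]
which converges boundedly to $aI(\lambda/\kappa)$ as $N\to\infty$. Choose $a$ so that $1/(1+aI(\lambda/\kappa))=t$. Fact \ref{fact:vt} gives $\liminf\Err_\rho\ge t$.

Now let $F=N^{-1/2}\sum_ih_D(y_i/\sqrt{1+\lambda})$. Then $\E[F\mid x]\to\pm\sqrt{aI_D(\lambda)}\,x$ in $L^2$, and $\E\Var(F\mid x)\to1$. The best multiple of $F$ shows that $\limsup\Err^{\le D}\le1/(1+aI_D(\lambda))$. As $\lambda\to0$ we have $I_D(\lambda)/I(\lambda/\kappa)\to\kappa^D$. So along a diagonal sequence,
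\[
\liminf\Err_\rho\ge t\qquad\text{and}\qquad\limsup\Err^{\le D}\le\frac t{t+\kappa^D(1-t)}.
\]
The right side of \eqref{eq:poly} is strictly increasing in $\Err_\rho$, so both quantities converge to these values. \qed

\section{Proofs for Planted Shortest Path}

Let $d=nq$, $s=\sqrt{(1-q)/q}$ and $\QQ=G(n,q)$, and take $n$ large. For an edge set $\alpha$ put
\[
\chi_\alpha=\prod_{e\in\alpha}\frac{G_e-q}{\sqrt{q(1-q)}},\qquad\pi_\alpha=\PP(\alpha\subseteq H).
\]
The $\chi_\alpha$ form an orthonormal basis under $\QQ$, and $\E[\chi_\alpha(G)\mid H]=s^{|\alpha|}\one\{\alpha\subseteq H\}$.

\begin{lemma}\label{lem:count}
We have $\max_e\pi_{\{e\}}\le1/(n-L)$, and $a_j:=s^{2j}\sum_{|\gamma|=j}\pi_\gamma^2\le(5/d)^j$ for $1\le j<L$. Moreover,
\[
\Sigma:=\sum_e\sum_{|\alpha|<L}s^{2|\alpha|}\pi_{\alpha\cup\{e\}}^2=O(1/d).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ consist of $j<L$ edges of a path of length $L$ from $1$ to $2$. Suppose $b$ of its components avoid both $1$ and $2$. Then $\gamma$ covers $j+b$ vertices outside $\{1,2\}$. Each of the $b$ components can be placed along $H$ in at most $2L$ ways, and the other components have forced positions. So $\pi_\gamma\le(2L)^b(n-L)^{-j-b}$, which gives the first claim.

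A given path has at most $(j+1)L^{2b}$ such subsets: choose the $b$ components, then split the remaining edges between the two ends. Therefore
\[
\sum_{|\gamma|=j}\pi_\gamma^2=\E\sum_{\gamma\subseteq H,\,|\gamma|=j}\pi_\gamma\le\frac{j+1}{(n-L)^j}\sum_{b\ge0}\Big(\frac{2L^3}{n-L}\Big)^b\le\frac{4^j}{(n-L)^j}.
\]
Since $s^2\le1/q$, this bounds $a_j$.

For $\Sigma$, group the terms by $\gamma=\alpha\cup\{e\}$. There are $|\gamma|$ choices of $e$, and $\alpha$ is $\gamma$ or $\gamma\setminus\{e\}$. When $|\gamma|=L$ only the second choice is allowed, and $\sum_{|\gamma|=L}\pi_\gamma^2\le(n-L)^{-(L-1)}$. Hence
\[
\Sigma\le\sum_{1\le j<L}2ja_j+L\big(q(n-L)\big)^{-(L-1)}=O(1/d).\qedhere
\]
\end{proof}

\subsection{The degree threshold: Proof of Theorem \ref{thm:PSP}(b)}

The next lemma starts with the Jensen step of \cite{SW22}. Related comparisons of planted and null norms appear in \cite{CGGV25,YZ26}.

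\begin{lemma}\label{lem:norm}
If $f=\sum_{|\alpha|<L}\hat f_\alpha\chi_\alpha$, then $\|f(G)\|\ge(1-o(1))\|f\|_\QQ$, uniformly in $f$.
\end{lemma}

\begin{proof}
Given $H$, the $\chi_\beta$ with $\beta\cap H=\emptyset$ are orthonormal, and $\chi_\gamma=s^{|\gamma|}$ for $\gamma\subseteq H$. By Jensen's inequality,
\[
\|f(G)\|^2=\sum_\beta\E\Big(\one\{\beta\cap H=\emptyset\}\sum_{\gamma\subseteq H}s^{|\gamma|}\hat f_{\beta\cup\gamma}\Big)^2\ge\sum_\beta\Big(\sum_{0\le j<L}b_{j,\beta}\Big)^2,
\]
where
\[
b_{j,\beta}=\sum_{|\gamma|=j,\ \gamma\cap\beta=\emptyset}s^j\,\PP(\gamma\subseteq H,\ \beta\cap H=\emptyset)\,\hat f_{\beta\cup\gamma}.
\]
By Lemma \ref{lem:count}, $|b_{0,\beta}|\ge(1-L/(n-L))|\hat f_\beta|$. For $j\ge1$, Cauchy--Schwarz gives
\[
\sum_\beta b_{j,\beta}^2\le a_j\sum_\alpha\binom{|\alpha|}j\hat f_\alpha^2\le(5L/d)^j\|f\|_\QQ^2 .
\]
Since $L/d\to0$, the triangle inequality in $\ell^2$ finishes the proof.
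\end{proof}

For a vector $f=(f_e)$ of polynomials of degree less than $L$, the two lemmas give
\[
\langle f(G),H\rangle=\sum_{e,\alpha}\hat f_{e,\alpha}s^{|\alpha|}\pi_{\alpha\cup\{e\}}\le\sqrt\Sigma\,\|f\|_\QQ\le2\sqrt\Sigma\,\|f(G)\|.
\]
By \eqref{eq:corr}, $\MMSE^{\le L-1}\ge L-4\Sigma=L-O(1/\log n)$.

For the upper bound, let $P,P'$ range over paths of length $L$ from $1$ to $2$, and put $f_e=\sum_{P\ni e}\prod_{e'\in P}G_{e'}$. Then $|f(G)-H|^2\le LW^2$, where $W$ counts the paths $P\ne H$ in $G$. We have
\[
\E[W^2\mid H]=\sum_{P\ne H}q^{|P\setminus H|}\sum_{P'\ne H}q^{|P'\setminus(H\cup P)|}.
\]
Let $F$ be a union of at most two such paths. It has maximum degree at most $4$, so it contains at most $4^L=n^{o(1)}$ of them. Also
\[
\sum_{P\not\subseteq F}q^{|P\setminus F|}\le L\cdot2Lq\cdot(d+4)^{L-1}=n^{C-1+o(1)}.
\]
To see this, build $P$ step by step after choosing the position of its last edge outside $F$. That step ends at a vertex of $F$, so its choices have total weight at most $2Lq$. The choices at any other step have total weight at most $d+4$. Applying these bounds to $F=H\cup P$ and then to $F=H$ gives $\E W^2\le n^{C-1+o(1)}$. \qed

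\subsection{Stable algorithms: Proof of Theorem \ref{thm:PSP}(a)}

We first show $\Err_\rho\to1$. For $\rho\le1/2$ this is in \cite{YZ26}, and Lemma \ref{lem:count} gives a short proof. Let $\hat H$ be the set of planted edges that are not resampled. Given $(H,\hat H)$, the noisy graph $G'$ is the union of $\hat H$ and a $G(n,q)$. Hence
\[
0\le\E\big[\chi_\alpha(G')\one\{e\in H,\ \hat H\ne H\}\big]\le s^{|\alpha|}\pi_{\alpha\cup\{e\}}\one\{|\alpha|<L\}.
\]
The posterior mean $g(G')=\E[H\mid G']$ satisfies $|g|^2\le L$ everywhere. Expanding $g$ in the $\chi_\alpha$, we get
\[
L-\MMSE_\rho=\langle g(G'),H\rangle\le L(1-\rho)^L+\sqrt{L\Sigma}=o(L).
\]
Next, $H\cup G'$ has the same joint law with $H$ as $G$ does. Since $\E W^2\to0$, with high probability neither $G$ nor $G'$ contains a path $P\ne H$. Finally, $\PP(H\subseteq G')=(1-\rho(1-q))^L\to0$. So Lemma \ref{lem:attain} applies with $b=1$. \qed

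\section{Proofs for Random Linear Code}

It suffices to study the estimation of one sign $\phi=(-1)^{x_i}$, and to multiply the error by $n/4$. Write $\wt$ for Hamming weight, $V(t)=\sum_{j\le t}\binom mj$ and $K=m/n$. For $v\in\F^m$ and $z\in\F^n$ let
\[
\chi_{v,z}(A,y)=(-1)^{v^\top(y+Az)}.
\]
This is a real polynomial of degree $\wt(v)(\wt(z)+1)$.

\subsection{The degree threshold: Proof of Theorem \ref{thm:RLC}(b)}

Let $f$ have degree at most $D\le D_*/100$. It is a linear combination of characters $(-1)^{B\cdot A+v^\top y}$ with $\wt(B)+\wt(v)\le D$, where $B\cdot A$ is the entrywise inner product. At $y=Ax$ such a character equals $(-1)^{(B+vx^\top)\cdot A}$.

Split $[n]=I\sqcup J$ with $i\in I$ and $|J|=\lfloor n/2\rfloor$, and average over the columns $A_J$. The character vanishes unless $B_J=vx_J^\top$. In that case $\wt(v)\wt(x_J)\le D$, and the average is
\[
(-1)^{B_I\cdot A_I}\,(-1)^{(A_I^\top v)\cdot x_I}.
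\]
As a function of $x_I$, this is orthogonal to $\phi$ unless $A_I^\top v$ is the basis vector $e_i$.

Let $t=n/(20\log_2(2K))$, so that $t\ge5D/n$. Let $\mathcal F$ be the event that $\wt(x_J)<n/5$, or that $A_I^\top v=e_i$ for some $v$ with $\wt(v)\le t$. It depends only on $(x_J,A_I)$, and we have shown that $\E[f\phi\mid x_J,A_I]=0$ outside it. Hence $\langle f,\phi\rangle\le\sqrt{\PP(\mathcal F)}\,\|f\|$.

We have $em/t=20eK\log_2(2K)\le20(2K)^2\le(2K)^7$. So $V(t)\le(em/t)^t\le2^{7n/20}$, and
\[
\PP(\mathcal F)\le e^{-\Omega(n)}+V(t)2^{-n/2}=e^{-\Omega(n)}.
\]
The lower bound now follows from \eqref{eq:corr}.

For the upper bound let $w=n/2+n^{2/3}$. For an integer $t\ge1$, define
\[
f=\frac1{V(t)-1}\sum_{\wt(z)\le w}(-1)^{z_i}\sum_{1\le\wt(v)\le t}\chi_{v,z}.
\]
Its degree is at most $t(w+1)$. Given $x$, the terms with $z=x$ sum to $\phi\,\one\{\wt(x)\le w\}$. The other terms are characters of $A$ indexed by the distinct nonzero matrices $v(x+z)^\top$. Therefore
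\[
\|f-\phi\|^2\le\PP(\wt(x)>w)+\frac{2^n}{V(t)-1}.
\]
If $K\le16$, take $t=\lceil m/2\rceil$, so that $V(t)\ge2^{m-1}$. The degree is then at most $(4+o(1))n^2$, while $D_*\ge n^2/5$. If $K>16$, take $t=\lceil2n/\log_2K\rceil\le n$, so that $V(t)\ge(m/t)^t\ge4^n$. Here $t\le3n/\log_2K$, because $K\le2^n$. In both cases the error is $o(1)$ and the degree is at most $100D_*$. \qed

\subsection{Stable algorithms: Proof of Theorem \ref{thm:RLC}(a)}

Let $\QQ$ be the uniform measure on pairs $(A,y')$. Given $x$, the noisy data have density $\sum_v(1-\rho)^{\wt(v)}\chi_{v,x}$ with respect to $\QQ$. Let $\nu$ be the average over $x$ of $\phi$ times this density. The terms with $v=0$ cancel, and the other $\chi_{v,x}$ are orthonormal under $\QQ$. So
\[
\|\nu\|_\QQ^2\le2^{-n}(1+(1-\rho)^2)^m=o(1).
\]
For $g=\E[\phi\mid A,y']$ we get $\E g^2=\E_\QQ[g\nu]=o(1)$, since $|g|\le1$. Thus $\Err_\rho\to1/2$.

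The expected number of $z\ne x$ with $Az\in\{y,y'\}$ is at most $2^{n-m+1}$. Also
\[
\PP(y'=y)^2=(1-\rho/2)^{2m}\le2^{-m}(1+(1-\rho)^2)^m\to0.
\]
So Lemma \ref{lem:attain} applies with $b=1/2$ and $\|x\|^2=n/2$. \qed

\section{Proofs for Gaussian Subset Sum}

Let $p=k/N$, $\sigma=N/M\le1$ and $Y'=Y+\sigma Z$. For the lower bounds it suffices, by symmetry, to consider $x_1=\one\{1\in S\}$, whose variance is $p(1-p)$.

\subsection{Noisy MMSE: Proof of Theorem \ref{thm:GSS}(a)}

For $k\le N^{0.49}$, Yu and Zadik deduce an MMSE jump from \cite{RXZ19}. We need the following version, which has an explicit noise level and covers all $k$.

\begin{lemma}\label{lem:noisy}
Every function $W$ of $(X,Y')$ satisfies $\|W-x_1\|^2\ge p(1-p)-O(pk^{-1/4})$.
\end{lemma}

\begin{proof}
Let $\psi=\E[x_1\mid X,Y']$ and let $\varphi_\sigma$ be the $N(0,\sigma^2)$ density. Put $\xi(t)=\E_S[(x_1-p)\varphi_\sigma(t-X_S)]$. The least error is $p(1-p)-\E(\psi-p)^2$, and
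\begin{equation}\label{eq:psi}
\E(\psi-p)^2\le\E|\psi-p|=\int\E_X|\xi(t)|\,dt\le\int\sqrt{\E_X\xi(t)^2}\,dt.
\end{equation}
Let $(S',Z')$ be an independent copy of $(S,Z)$. Put $j=|S\cap S'|$, $v=k+\sigma^2$ and $\tau=t/\sqrt v$. Given $S$ and $S'$, the density of $(X_S+\sigma Z,\,X_{S'}+\sigma Z')$ at $(t,t)$ is $F(j/v)/(2\pi v)$, where
\[
F(r)=(1-r^2)^{-1/2}e^{-\tau^2/(1+r)}.
\]
We have $(\one_S-p\one)\cdot(\one_{S'}-p\one)=j-pk$, $\E j=pk$ and $\Var j\le pk$. Averaging over the $N$ coordinates gives
\[
\E_X\xi(t)^2=\frac1{2\pi vN}\,\E\big[(j-pk)\big(F(j/v)-F(pk/v)\big)\big].
\]

We claim that, for $j<k$,
\[
|F(j/v)-F(pk/v)|=O\big(|j-pk|\,k^{-1/2}e^{-\tau^2/4}\big).
\]
For $j\le3k/4$ this holds because $|F'|=O(e^{-\tau^2/4})$ on $[0,3/4]$. For $3k/4<j<k$, both values of $F$ lie in $[0,\sqrt k\,e^{-\tau^2/2}]$, and $|j-pk|\ge k/4$.

So the terms with $j<k$ contribute $O(p\sqrt k\,e^{-\tau^2/4})$ to the expectation. The event $j=k$ has probability $1/M$, and $F(k/v)\le(\sqrt v/\sigma)e^{-\tau^2/2}$. It contributes at most $p\sqrt{2k}\,e^{-\tau^2/2}$. Altogether $\E_X\xi(t)^2=O(p^2k^{-1/2}v^{-1}e^{-\tau^2/4})$, and \eqref{eq:psi} is $O(pk^{-1/4})$.
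\end{proof}

For $\rho\ge N/M$, the noisy observation can be simulated from $(X,Y')$, so $\Err_\rho=1-p-o(1)$. Almost surely the subset sums are distinct and none equals the noisy observation. Part (a) follows from Lemma \ref{lem:attain}, applied along subsequences on which $p$ converges. \qed

\subsection{Failure of polynomials: the lower bound in Theorem \ref{thm:GSS}(b)}

Let $s=\lfloor kM/N^3\rfloor$. Then $s\to\infty$ and $2s<M$. We first show that a polynomial of degree $2s$ in $Y$ becomes stable once it is clipped to $[0,1]$, however its coefficients depend on $X$. We then use the scale invariance of the problem to nearly square this degree.

\begin{lemma}\label{lem:clip}
Let $g(X,\cdot)$ be a polynomial of degree at most $2s$ whose coefficients are measurable functions of $X$. Then $\|g(X,Y)-x_1\|^2\ge p(1-p)-O(pk^{-1/4})$.
\end{lemma}

\begin{proof}
Let $\bar g$ be $g$ clipped to $[0,1]$. Clipping does not increase the error, and
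\[
\E|\bar g(X,Y)-\bar g(X,Y')|=\int_0^1\PP\big(\one\{g(X,Y)>u\}\ne\one\{g(X,Y')>u\}\big)\,du.
\]
Fix $u$ and condition on $(X,Z)$. On the event above, $g(X,\cdot)-u$ is nonconstant and has a root between $Y$ and $Y'$. So $Y$ lies in a union of at most $2s$ fixed intervals of length $\sigma|Z|$. Split this union into at most $2s$ disjoint sets of diameter at most $\sigma|Z|$. By Cauchy--Schwarz, its conditional probability is at most
\[
\Big(2s\,\PP\big(|X_S-X_{S'}|\le\sigma|Z|\ \big|\ X,Z\big)\Big)^{1/2},
\]
where $S'$ is an independent copy of $S$. For $S\ne S'$, the Gaussian $X_S-X_{S'}$ has variance at least $2$. Hence $\PP(|X_S-X_{S'}|\le\sigma|Z|)\le1/M+\sigma\le2N/M$. By Jensen's inequality,
\[
\E|\bar g(X,Y)-\bar g(X,Y')|\le\sqrt{4sN/M}\le2p/\sqrt k.
\]
The errors of $\bar g(X,Y)$ and $\bar g(X,Y')$ therefore differ by at most $4p/\sqrt k$. Apply Lemma \ref{lem:noisy}.
\end{proof}

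\begin{lemma}\label{lem:radial}
Let $U\sim\mathrm{Gamma}(a,1)$, let $s\ge2$ be an integer, and let $Q$ be a polynomial of degree less than $\ell$. Then
\[
\big(\E[U^sQ(U)]\big)^2\le\frac{a\ell}{(s-1)^2}\,\E\big[U^{2s}Q(U)^2\big].
\]
\end{lemma}

\begin{proof}
By Fact \ref{fact:lag}, the variables $E_j=U^sL_j^{(a+2s-1)}(U)$ are orthogonal, and
\[
c_j(a,s):=\frac{(\E E_j)^2}{\E E_j^2}=\frac{\Gamma(a+s)^2\,(s)_j^2}{\Gamma(a)\,j!\,\Gamma(a+2s+j)}.
\]
Bessel's inequality gives $\sum_jc_j(a,s)\le1$ for all $a>0$ and $s\ge1$. The formula also shows that
\[
c_j(a,s)=\frac{a(j+1)}{(s-1)^2}\,c_{j+1}(a+1,s-1).
\]
So $\sum_{j<\ell}c_j(a,s)\le a\ell/(s-1)^2$. Expand $U^sQ(U)$ in $E_0,\dots,E_{\ell-1}$ and apply Cauchy--Schwarz.
\end{proof}

Write $X=R\omega$ with $R=|X|$. Then $R$, $\omega$ and $S$ are independent, $Y=R\omega_S$, and $U=R^2/2\sim\mathrm{Gamma}(N/2,1)$. For each $\omega$, let $g(\omega,\omega_S)$ be the least-squares fit to $x_1$, over uniform $S$, by a polynomial of degree at most $2s$ in $\omega_S$. The fit is almost surely unique, and it is measurable in $\omega$. Let $\zeta=x_1-g$ be the residual.

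Lemma \ref{lem:clip} applies to $g(X/R,Y/R)$. Since $\|g-p\|^2+\|\zeta\|^2=p(1-p)$, it gives
\begin{equation}\label{eq:fit}
\|g-p\|^2=O(pk^{-1/4}),\qquad\|\zeta\|^2\le p.
\end{equation}

Let $f$ have total degree at most $D\le M^2/N^7$, and define the polynomial
\[
P(r)=\E\big[f(r\omega,r\omega_S)\,\zeta\big].
\]
It is even, because $\zeta$ is unchanged when $\omega$ is replaced by $-\omega$. It has no terms of degree at most $2s$, because given $\omega$ the residual is orthogonal to all polynomials of that degree in $\omega_S$. So $P(R)=U^sQ(U)$ with $\deg Q<D$. By Cauchy--Schwarz, $\E P(R)^2\le\|f\|^2\|\zeta\|^2$. Lemma \ref{lem:radial} now yields
\[
\langle f,\zeta\rangle^2=(\E P(R))^2\le\frac{ND}{2(s-1)^2}\,p\,\|f\|^2=O(p/k^2)\,\|f\|^2 .
\]
Together with \eqref{eq:fit}, this gives $\langle f,x_1-p\rangle\le o(\sqrt p)\|f\|$. By \eqref{eq:corr}, every polynomial of degree at most $D$ has error at least $p(1-p)-o(p)$ for $x_1-p$, and hence for $x_1$. Sum over the $N$ coordinates. \qed

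\subsection{Success of polynomials: the upper bound in Theorem \ref{thm:GSS}(b)}

Let $r$ be the largest odd integer not exceeding $M^2N^2/2$, and let $\mathsf C_r$ be the Chebyshev polynomial of the first kind of degree $r$. Put
\[
K(t)=\Big(\frac{\mathsf C_r(u)}{ru}\Big)^2,\qquad u=\frac t{\sqrt{32kr}},\qquad w=\sqrt{32k/r}.
\]
Then $K$ is a polynomial of degree $2r-2$ with $K(0)=1$. For $|u|\le1$ we have $|\mathsf C_r(u)|\le\min\{1,r|u|\}$. For $|u|>1$ we have $|\mathsf C_r(u)|\le(2|u|)^r\le e^{ru^2}$. Hence
\[
0\le K(t)\le\min\{1,w^2/t^2\}\,e^{t^2/(16k)},\qquad\text{and}\qquad\int\min\{1,w^2/t^2\}\,dt=4w.
\]
Let $f=\sum_{S'}\one_{S'}K(Y-X_{S'})$, where $S'$ ranges over all $k$-subsets. Then $|f-x|\le\sqrt k\sum_{S'\ne S}K(X_S-X_{S'})$.

Fix distinct $S,S',S''$, and put $\Delta=X_S-X_{S'}$ and $\Delta'=X_S-X_{S''}$. The variance of $\Delta$ lies in $[2,2k]$, so its density is at most $e^{-t^2/(4k)}/\sqrt{4\pi}$. This gives $\E K(\Delta)^2\le2w$.

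The three indicator vectors lie on a sphere, so they are not collinear. The covariance matrix of $(\Delta,\Delta')$ thus has a positive integer determinant, and its trace is at most $4k$. The joint density is therefore at most $e^{-(t^2+t'^2)/(8k)}/(2\pi)$, which gives $\E K(\Delta)K(\Delta')\le3w^2$. Since $Mw=O(\sqrt k/N)\to0$, we conclude that
\[
\|f-x\|^2\le k\,(2Mw+3M^2w^2)=o(k).
\]
This completes the proof of Theorem \ref{thm:GSS}. \qed

\end{document}
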